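\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0.4em}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oK}{\overline{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pn}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
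\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}

\title[Rational connectedness of globally $+$-regular schemes]
{Rational connectedness of globally $+$-regular schemes in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\"Ozavc{\i}, Patakfalvi, Tucker, Waldron and Xu showed that globally
$+$-regular threefolds of mixed characteristic are rationally chain connected,
under a log $\QQ$-Gorenstein hypothesis and for residue characteristic $p>5$.
We prove this for projective schemes of any dimension over a discrete valuation
ring of mixed characteristic, for every $p$ and with no condition on the
canonical divisor. We also show that the generic fibre is rationally connected.
The proof turns splittings into divisors and then works on the generic fibre.
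\end{abstract}

\maketitle

\section{Introduction}

Splitting conditions on finite covers place strong restrictions on the geometry
of a projective scheme. In characteristic $p>0$, splittings of the Frobenius map
define the \emph{globally $F$-regular} varieties, which Schwede and Smith showed
to be log Fano \cite{SS}. A scheme of mixed characteristic has no Frobenius map,
and one considers all of its finite covers instead. This led Bhatt, Ma,
Patakfalvi, Schwede, Tucker, Waldron and Witaszek to the following notion; see
\cite{TY} for a closely related one.

\begin{dfn}[{\cite[Section 6]{BMP}}]\label{dfn:plus}
A normal integral Noetherian scheme $\cX$ is \emph{globally $+$-regular}, or a
\emph{splinter}, if the map of $\cO_\cX$-modules $\cO_\cX\to f_*\cO_\cY$ splits
for every finite surjection $f\colon\cY\to\cX$ from a normal integral scheme.
\end{dfn}

These schemes stand in for log Fano varieties in the minimal model program in
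mixed characteristic. Complex Fano manifolds are rationally connected
\cite{Cam,KMM}, and so are complex log Fano varieties \cite{Zha,HM}. The
corresponding problem for globally $+$-regular schemes was taken up by
\"Ozavc{\i}, Patakfalvi, Tucker, Waldron and Xu.

\begin{question}[cf.\ \cite{OPTWX}]\label{mainq}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$. Let $\cX$
be a globally $+$-regular projective $V$-scheme with $H^0(\cX,\cO_\cX)=V$. Are
the geometric fibres of $\cX\to\Spec V$ rationally chain connected?
\end{question}

In characteristic zero the trace splits every finite cover of a normal variety.
Definition~\ref{dfn:plus} therefore says nothing when it is applied to the
generic fibre by itself. Its content lies in the $p$-integrality of the
splittings. We show that this integrality suffices to answer
Question~\ref{mainq}.

\begin{mainthm}[Theorem~\ref{main}]
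Let $V$ and $\cX$ be as in Question~\ref{mainq}. Then the geometric generic
fibre of $\cX$ is rationally connected, and the geometric special fibre is
rationally chain connected.
\end{mainthm}

The dimension, the prime $p$ and the residue field are arbitrary, and $K_\cX$
need not be $\QQ$-Cartier. The theorem covers globally $+$-regular pairs, since
the scheme underlying such a pair is globally $+$-regular. Along the way we show
that the anticanonical divisor of the generic fibre is pseudo-effective whenever
it is $\QQ$-Cartier. Versions over bases of higher dimension and for graded
rings are given in Corollaries~\ref{cor:base} and~\ref{cor:graded}.

\medskip

The closest previous results are the following.
\begin{itemize}
\item In \cite{OPTWX}, rational chain connectedness is proved for globally
$+$-regular pairs $(\cX,\Delta)$ of mixed characteristic in dimension three,
when $p>5$ and $K_\cX+\Delta$ is $\QQ$-Cartier. That paper also contains a
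low-dimensional analogue in positive characteristic, and it studies a stronger
variant of global $+$-regularity.
\item Gongyo, Li, Patakfalvi, Schwede, Tanaka and Zong proved that globally
$F$-regular threefolds are rationally chain connected for $p\geq 11$. They also
proved that $\QQ$-Gorenstein varieties of globally $F$-regular type are
rationally connected \cite{GLP}. The latter hypothesis involves the reductions
modulo almost all primes, whereas ours involves a single prime.
\item Jovinelly, Lehmann and Riedl recently proved that all projective globally
$F$-regular varieties are rationally chain connected \cite{JLR}. This does not
apply to Question~\ref{mainq}, where the special fibre is not assumed to be
$F$-regular or even reduced.
\item Krah and Vial established several properties of proper splinters in
positive characteristic, among them the negativity of the Kodaira dimension
\cite{KV}.
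\end{itemize}

Our starting point is Pande's proof of the Hirose--Watanabe--Yoshida conjecture
\cite{Pan}. There, following \cite{Sch}, duality converts each Frobenius
splitting into an effective divisor. Passing to a limit produces a class that is
effective and has pseudo-effective negative, and such a class is trivial. We
carry this argument over to the tower of all finite covers. Duality attaches a
divisor on every cover to a compatible system of splittings. The limit over
Frobenius iterates is replaced by a $p$-adic limit, taken on a generic complete
intersection curve with the help of Bhatt's $p$-divisibility theorem
\cite{Bha15}. It follows that $-K_X$ is pseudo-effective on the generic fibre
$X$ (Proposition~\ref{canonical}). If $K_X$ is pseudo-effective too, then it is
numerically trivial. For numerically trivial canonical divisors abundance is
known in all dimensions, and it yields a contradiction.

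We then argue by induction through Mori fibre spaces, a strategy used in
\cite{GLP}. No minimal model program over $V$ is needed. Instead we allow the
splittings to have a bounded power of $p$ in the denominator. A comparison
theorem from \cite{BMP} implies that this weaker condition depends only on the
generic fibre. We show that it is preserved by the minimal model program in
characteristic zero (Proposition~\ref{stability}).

The analogue of Question~\ref{mainq} over a field of characteristic $p$ is not
settled here, since the induction uses the birational geometry of characteristic
zero. We also make no claim that $\cX$ is log Fano.

\section{Preliminaries}

\begin{notation}
We write $V$ for a discrete valuation ring whose fraction field $K$ has
characteristic zero and whose residue field has characteristic $p>0$. The ring
$V$ is assumed to be \emph{complete}, except where we say that it is arbitrary.
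Varieties are geometrically integral, and divisors are Weil divisors. An
\emph{alteration} is a proper, surjective, generically finite morphism from a
normal integral scheme.
\end{notation}

\subsection{Birational geometry in characteristic zero}

A projective variety over an algebraically closed field is \emph{rationally
connected} if, over every algebraically closed extension field, two general
points lie on a rational curve. This is a birational property. A projective
scheme is \emph{rationally chain connected} if, over every such extension, any
two closed points lie on a connected union of rational curves. See
\cite[IV.3]{Kol}.

We use the following results. By the Lefschetz principle they hold over any
algebraically closed field of characteristic zero.

\begin{thm}\label{charzero}
Let $X$ be a normal projective variety of dimension $n\geq1$ over an
algebraically closed field of characteristic zero.
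\begin{enumerate}
\item\label{cz:terminal} There is a projective birational morphism
$\mu\colon Y\to X$ with $Y$ terminal and $\QQ$-factorial and with $K_Y$
$\mu$-semiample. \textup{(}Take a minimal model over $X$ of a resolution
\cite[Theorem 1.2]{BCHM} and apply the relative base point free theorem
\cite[Theorem 3.24]{KM}.\textup{)}
\item\label{cz:mfs} Suppose that $X$ is terminal and $\QQ$-factorial and that
$K_X$ is not pseudo-effective. Then there are a birational contraction
$X\dashrightarrow X'$ and a morphism $\pi\colon X'\to Z$ of normal projective
varieties such that $\pi_*\cO_{X'}=\cO_Z$, $\dim Z<n$, and the general fibre of
$\pi$ is a terminal Fano variety \cite[Corollary 1.3.3]{BCHM}.
\item\label{cz:rc} A klt Fano variety is rationally connected \cite{Zha}. If the
base and the general fibre of a dominant morphism of projective varieties are
rationally connected, then so is the total space \cite[Corollary 1.3]{GHS}.
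\item\label{cz:abundance} If $X$ is terminal and $K_X$ is numerically trivial,
then $K_X\sim_\QQ0$ \cite[Theorem 8.2]{Kaw}.
\item\label{cz:bdpp} A $\QQ$-Cartier divisor $D$ on $X$ is pseudo-effective if
$\mu^*D\cdot H_1\cdots H_{n-1}\geq0$ for all projective resolutions
$\mu\colon X'\to X$ and all very ample divisors $H_i$ on $X'$
\cite[Theorem 2.2]{BDPP}.
\end{enumerate}
\end{thm}

Here a \emph{birational contraction} is a birational map whose inverse contracts
no divisor.

\subsection{Models and canonical divisors}\label{sec:models}

Let $F$ be a finitely generated field extension of $K$ of transcendence degree
$n$. A \emph{model of $F$} is a normal integral scheme, projective and flat over
$V$, with function field $F$. A \emph{model of} a normal projective $K$-variety
$X$ is a model with generic fibre $X$. We use four elementary facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A rational map from a model to a projective $V$-scheme becomes a
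morphism on a higher model. In particular, two models of $F$ are dominated by a
third.
\item\label{M2} A morphism $Y\to X$ of normal projective $K$-varieties extends
to a morphism of models $\cY\to\cX$, and $\cX$ may be prescribed.
\item\label{M3} A $\QQ$-Cartier divisor on $X$ extends to a $\QQ$-Cartier
$\QQ$-divisor on some model of $X$.
\item\label{M4} Let $\cD$ be a $\QQ$-divisor on a model, and let $x$ be a point
outside the support of its positive part $\cD_+$. Then there is an effective
Cartier divisor $\cA\geq\cD$ whose support does not contain $x$.
\end{enumerate}
The first three follow by normalizing closures in products of projective spaces
over $V$. For \ref{M3}, first write a multiple of the divisor as a difference of
very ample divisors. For \ref{M4}, take a section of a sufficiently ample twist
of the ideal sheaf $\cO(-\lceil\cD_+\rceil)$ that does not vanish at $x$.

If $a\colon\cX\to\Spec V$ is a model of $F$, its canonical sheaf is
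$\omega_\cX=\mathcal H^{-n}(a^!V)$. It is reflexive of rank one, with generic
stalk $\Omega^n_{F/K}$. A nonzero form $\eta\in\Omega^n_{F/K}$ thus has a
divisor $\dv_\cX(\eta)$. We fix such a form and put $K_\cX=\dv_\cX(\eta)$ for
all models of $F$. The same form defines the canonical divisors of the generic
fibres.

We also fix an algebraic closure $\oF$. The letters $L$ and $M$ denote finite
extensions of $F$ inside $\oF$. A statement holds \emph{for all large $L$} if it
holds for all $L$ containing some fixed $L_0$. We write $\cX_L$ for the
normalization of $\cX$ in $L$. We write $\cO_\cX^+$ for the integral closure of
$\cO_\cX$ in $\oF$, and similarly $\cO_X^+$ on the generic fibre. If $\cY$ is a
model of $L$ with a morphism $f\colon\cY\to\cX$ inducing $F\subset L$, then the
Grothendieck trace $f_*\omega_\cY\to\omega_\cX$ is given at the generic point by
$g\eta\mapsto\Tr_{L/F}(g)\eta$.

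\subsection{Finite covers and alterations}

We need two results of \cite{BMP}. The second rests on Bhatt's vanishing
theorems for absolute integral closures \cite{Bha20}.

\begin{thm}\label{BMPthm}\leavevmode
\begin{enumerate}
\item\label{BMP:complete} \textup{(\cite[Corollary 6.9]{BMP})} Let $V$ be
arbitrary, with completion $\widehat V$. If $\cX$ is a globally $+$-regular
projective $V$-scheme with $H^0(\cX,\cO_\cX)=V$, then
$\cX\times_V\widehat V$ is globally $+$-regular.
\item\label{BMP:alt} \textup{(\cite[Corollary 4.13]{BMP})} Let $V$ be complete,
let $\cY$ be a model, and let $\cL$ be a line bundle on $\cY$. Suppose that a
section of $\omega_\cY\otimes\cL$ lies in the image of the trace
\[
H^0(\cZ,\omega_\cZ\otimes g^*\cL)\longrightarrow H^0(\cY,\omega_\cY\otimes\cL)
\]
for every finite alteration $g\colon\cZ\to\cY$. Then it lies in this image for
every alteration $g$.
\end{enumerate}
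\end{thm}

\subsection{Retractions and their divisors}

\begin{dfn}
A \emph{retraction} of $F$ is an $F$-linear map $\varphi\colon\oF\to F$ with
$\varphi(1)=1$. It is \emph{bounded} if
$\varphi(\cO_\cX^+)\subset\cO_\cX(\cA)$ for some model $\cX$ of $F$ and some
divisor $\cA$ on $\cX$.
\end{dfn}

Let $\varphi$ be a retraction. Each $L/F$ is separable, so there is a unique
$s_L\in L$ with $\varphi(g)=\Tr_{L/F}(s_Lg)$ for all $g\in L$. Uniqueness gives
\begin{equation}\label{eq:compatible}
\Tr_{M/L}(s_M)=s_L\quad\text{for }L\subset M,\qquad s_F=1.
\end{equation}
In particular $s_L\neq0$ for every $L$.

\begin{dfn}
For a model $\cY$ of $L$, put $D_\varphi(\cY)=\dv_\cY(s_L\eta)$. A $\QQ$-divisor
$\cD$ on a model $\cX$ of $F$ \emph{bounds} $\varphi$ if
\[
D_\varphi(\cX_L)+f^*\cD\geq0
\]
for all large $L$, where $f\colon\cX_L\to\cX$ is the natural finite map.
\end{dfn}

If $\cD$ bounds $\varphi$, then so does every larger $\QQ$-divisor.

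\begin{lem}\label{duality}
Let $\cD$ be a divisor with integer coefficients on a model $\cX$ of $F$, and
let $P$ be a prime divisor of $\cX$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi(\cO^+_{\cX,P})\subset\cO_\cX(K_\cX+\cD)_P$.
\item For all $L$, the divisor $D_\varphi(\cX_L)+f^*\cD$ has nonnegative
coefficients at the prime divisors over $P$.
\item The same holds for all large $L$.
\end{enumerate}
In particular, $\cD$ bounds $\varphi$ if and only if
$\varphi(\cO_\cX^+)\subset\cO_\cX(K_\cX+\cD)$.
\end{lem}

\begin{proof}
Write $\cD=\dv(b)$ at the generic point of $P$. Duality for the finite map $f$
gives $f_*\omega_{\cX_L}\cong\mathcal Hom(f_*\cO_{\cX_L},\omega_\cX)$. At the
generic point, this isomorphism sends the form $bs_L\eta$ to the map
$g\mapsto b\varphi(g)\eta$. So $bs_L\eta$ is regular at the primes over $P$
exactly when $\varphi$ maps $(f_*\cO_{\cX_L})_P$ into $\cO_\cX(K_\cX+\cD)_P$.
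The ring $\cO^+_{\cX,P}$ is the directed union of the rings
$(f_*\cO_{\cX_L})_P$, which proves the equivalences. The last assertion follows
because membership in $\cO_\cX(K_\cX+\cD)$ is tested at prime divisors.
\end{proof}

For instance, suppose that $\varphi$ splits $\cO_\cX\to\cO^+_\cX$. Then
$D_\varphi(\cX_L)-f^*K_\cX$ is an effective divisor in the class
$K_{\cX_L}-f^*K_\cX$. It plays the role of the effective divisor in the class
$(1-p^e)K_X$ attached to a Frobenius splitting.

\begin{lem}\label{ascent}
Suppose that a $\QQ$-Cartier $\QQ$-divisor $\cD$ on $\cX$ bounds $\varphi$.
Then for all large $L$, and for every model $\cY$ of $L$ with a morphism
$f\colon\cY\to\cX$ inducing $F\subset L$, we have
\[
D_\varphi(\cY)+f^*\cD\geq0.
\]
In particular, the pullback of $\cD$ to any higher model of $F$ bounds
$\varphi$.
\end{lem}

\begin{proof}
Choose $m$ with $m\cD$ Cartier, and choose local equations for $m\cD$ on a
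finite open cover. A large $L$ contains $m$-th roots of these equations. The
pullback of $\cD$ to $\cX_L$ is then a Cartier divisor. Let $\cL$ be its line
bundle.

Take $L$ so large that, in addition, the inequality in the definition of
``bounds'' holds for all $M\supset L$. For each such $M$, the form $s_M\eta$ is
a global section of $\omega_{\cX_M}$ twisted by the pullback of $\cL$. Its trace
to $\cX_L$ is $s_L\eta$, by \eqref{eq:compatible}. Every finite alteration of
$\cX_L$ is isomorphic to some $\cX_M$. Theorem~\ref{BMPthm}(\ref{BMP:alt}) now
shows that $s_L\eta$ is a trace from every alteration of $\cX_L$.

We apply this to the birational morphism $g\colon\cY\to\cX_L$ through which $f$
factors. Its trace map is the identity on rational forms. Hence
$s_L\eta\in H^0(\cY,\omega_\cY\otimes g^*\cL)$, which is the required
inequality.
\end{proof}

\begin{Cor}\label{anymodel}
Let $X$ be a normal projective $K$-variety with function field $F$, and let
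$\varphi$ be a bounded retraction of $F$ with $\varphi(\cO_X^+)\subset\cO_X$.
Then for \emph{every} model $\cX$ of $X$ there is an integer $N\geq0$ with
\begin{equation}\label{eq:denominator}
p^N\varphi(\cO_\cX^+)\subset\cO_\cX.
\end{equation}
Equivalently, $-K_\cX+N\dv(p)$ bounds $\varphi$.
\end{Cor}

\begin{proof}
By Lemma~\ref{duality} and \ref{M4}, a Cartier divisor on some model $\cX_1$ of
$F$ bounds $\varphi$. Let $\cX_2$ dominate both $\cX_1$ and $\cX$. By
Lemmas~\ref{ascent} and~\ref{duality}, there is a divisor $\cA$ on $\cX_2$ with
$\varphi(\cO^+_{\cX_2})\subset\cO_{\cX_2}(\cA)$. The map $\cX_2\to\cX$ is an
isomorphism over the generic point of each prime divisor of $\cX$. So for
$N\gg0$, the inclusion \eqref{eq:denominator} holds at the generic points of the
finitely many components of the special fibre. At all other prime divisors it
holds by hypothesis. Since $\cX$ is normal, it holds everywhere.
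\end{proof}

\section{Proof of Main Theorem}

The following statement contains the Main Theorem.

\begin{thm}\label{main}
Let $V$ be an arbitrary discrete valuation ring of mixed characteristic. Let
$\cX$ be a globally $+$-regular projective $V$-scheme with
$H^0(\cX,\cO_\cX)=V$, and let $X$ be its geometric generic fibre.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variety $X$ is rationally connected.
\item The geometric special fibre of $\cX$ is rationally chain connected. The
same holds for every integral projective $V$-scheme birational to $\cX$
over $V$.
\item If $K_X$ is $\QQ$-Cartier, then $-K_X$ is pseudo-effective.
\end{enumerate}
\end{thm}

The induction runs over a larger class of varieties.

\begin{dfn}\label{dfn:bs}
A normal projective $K$-variety $X$ is \emph{boundedly split} if its function
field has a bounded retraction $\varphi$ with $\varphi(\cO_X^+)\subset\cO_X$. A
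normal projective variety over $\oK$ is \emph{boundedly split} if it is the base
change of a boundedly split variety over a finite extension $K'$ of $K$. Over
$K'$, models are taken over the integral closure of $V$ in $K'$, which is again
a complete discrete valuation ring.
\end{dfn}

By Corollary~\ref{anymodel}, the condition over $K$ says that some retraction
satisfies \eqref{eq:denominator} on one model of $X$, or equivalently on all of
them.

\subsection{Boundedly split varieties}

\begin{lem}\label{start}
Let $V$ be complete, and let $\cX$ be a globally $+$-regular projective
$V$-scheme with $H^0(\cX,\cO_\cX)=V$. Then its generic fibre is boundedly split.
\end{lem}

\begin{proof}
The hypotheses imply that $\cX$ is a model and that its generic fibre is
geometrically integral. The $V$-modules
$H_L=\Hom_{\cO_\cX}(f_*\cO_{\cX_L},\cO_\cX)$ are finitely generated, and
evaluation at $1$ maps each of them onto $V$. Filtered inverse limits are exact
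on finitely generated modules over a complete Noetherian local ring, because
Matlis duality turns them into filtered direct limits. So
$\varprojlim H_L\to V$ is surjective. A preimage of $1$ is a splitting
$\cO_\cX^+\to\cO_\cX$, and its generic stalk is the required retraction.
\end{proof}

\begin{Pn}\label{stability}
Let $X$ be a boundedly split $K$-variety.
\begin{enumerate}
\item\label{st:field} For every finite extension $K'/K$, the $K'$-variety
$X_{K'}$ is boundedly split.
\end{enumerate}
Moreover, a normal projective $K$-variety $Y$ is boundedly split in each of the
following cases.
\begin{enumerate}[resume]
\item\label{st:contract} There is a birational contraction
$X\dashrightarrow Y$.
\item\label{st:base} There is a morphism $\pi\colon X\to Y$ with
$\pi_*\cO_X=\cO_Y$.
\item\label{st:up} There is a birational morphism $\mu\colon Y\to X$ such that
$K_Y$ is $\QQ$-Cartier and $\mu$-semiample.
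\end{enumerate}
Statements \textup{(\ref{st:contract})--(\ref{st:up})} also hold for varieties
over $\oK$.
\end{Pn}

Part (\ref{st:up}) is a version of the familiar fact that Frobenius splittings
lift along crepant morphisms. It is the step that removes the $\QQ$-Gorenstein
hypothesis.

\begin{proof}
Let $F$ be the function field of $X$, and let $\varphi$ be as in
Definition~\ref{dfn:bs}.

\smallskip
(\ref{st:field}) Embed the field $F'=F\otimes_KK'$ in $\oF$. Let $V'$ be the
integral closure of $V$ in $K'$. Choose a $V$-basis $(e_i)$ of $V'$, and let
$(e_i^*)$ be the dual basis of $K'$ for the trace form. Define
\[
\psi\colon\oF\to F',\qquad \psi(g)=\sum_ie_i^*\,\varphi(e_ig).
\]
The element $\psi(g)$ is characterized by
$\Tr_{F'/F}(b\,\psi(g))=\varphi(bg)$ for all $b\in F'$. Hence $\psi$ is
$F'$-linear and $\psi(1)\neq0$.

If $\cX$ is a model of $X$, then $\cX'=\cX_{F'}$ is a model of $X_{K'}$ over
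$V'$. The formula for $\psi$ and \eqref{eq:denominator} give
$p^{N'}\psi(\cO^+_{\cX'})\subset\cO_{\cX'}$ for $N'\gg0$. In particular
$\psi(1)\in H^0(X_{K'},\cO)=K'$. So $\psi/\psi(1)$ is a retraction with the
required properties.

\smallskip
(\ref{st:contract}) Boundedness depends only on $F$. The local ring of $Y$ at
any prime divisor is also the local ring of $X$ at a prime divisor. Hence
$\varphi(\cO_Y^+)\subset\cO_Y$, by normality.

\smallskip
(\ref{st:base}) Extend $\pi$ to a morphism of models $\pi\colon\cX\to\cY$. The
algebra $\pi_*\cO_\cX$ is finite and birational over $\cO_\cY$, so it equals
$\cO_\cY$. Let $G\subset F$ be the function field of $Y$, and let $\overline G$
be its algebraic closure in $\oF$. Choose $N$ as in Corollary~\ref{anymodel}.
For every affine open $U\subset\cY$,
\[
p^N\varphi\big(\cO_\cY^+(U)\big)\subset
p^N\varphi\big(\cO_\cX^+(\pi^{-1}U)\big)\subset
\cO_\cX(\pi^{-1}U)=\cO_\cY(U).
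\]
For nonempty $U$, the ring $\cO_\cY^+(U)$ spans $\overline G$ over $G$. Thus
$\varphi$ restricts to a retraction $\overline G\to G$, and this retraction
satisfies \eqref{eq:denominator} on $\cY$.

\smallskip
(\ref{st:up}) Let $P$ be a prime divisor of $Y$. It suffices to show that
$\varphi(\cO^+_{Y,P})\subset\cO_{Y,P}$. Let $x\in X$ be the image of the generic
point of $P$. By relative semiampleness, there are an integer $m\geq1$, an open
neighbourhood $U\subset X$ of $x$, and an element $u\in F^\times$ such that
\begin{equation}\label{eq:pluriform}
\dv_Y(u)+mK_Y\geq0\ \text{ on }\mu^{-1}(U),\quad
\text{with coefficient $0$ at }P.
\end{equation}
Pushing forward gives $-K_X\leq\frac1m\dv_X(u)$ on $U$.

Extend $\mu$ to a morphism of models $\mu\colon\cY\to\cX$. By
Corollary~\ref{anymodel}, the divisor $\cD_0=-K_\cX+N\dv(p)$ bounds $\varphi$
for some $N$. Every prime divisor of $\cX$ through $x$ has its generic point in
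$U$. Therefore the positive part of $\cD_0-\frac1m\dv_\cX(u)$ misses $x$. By
\ref{M4}, there is a Cartier divisor $\cA$ missing $x$ such that
\[
\cD_0\ \leq\ \cD:=\tfrac1m\dv_\cX(u)+\cA.
\]
The $\QQ$-divisor $\cD$ is $\QQ$-Cartier and bounds $\varphi$. By
Lemma~\ref{ascent}, so does $\mu^*\cD$. The divisor $\mu^*\cA$ does not contain
$P$. So by \eqref{eq:pluriform}, the coefficient of $\mu^*\cD$ at $P$ equals
that of $-K_\cY$. Lemma~\ref{duality}, applied to $-K_\cY$ at $P$, gives the
desired inclusion.

\smallskip
Finally, any of these diagrams over $\oK$ is defined over a finite extension of
$K$. By (\ref{st:field}), we may enlarge that extension so that $X$ is boundedly
split over it.
\end{proof}

\subsection{The canonical class}

The next proposition is where the splittings constrain the geometry. Its proof
uses Lemma~\ref{noantieffective}, which is proved independently at the end of
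the paper.

\begin{Pn}\label{canonical}
Let $X$ be a boundedly split variety over $\oK$ of dimension $n\geq1$, and
assume that $K_X$ is $\QQ$-Cartier.
\begin{enumerate}
\item\label{can:eff} $K_X$ is not $\QQ$-linearly equivalent to an effective
$\QQ$-divisor.
\item\label{can:psef} $-K_X$ is pseudo-effective.
\item\label{can:not} If $X$ is terminal, then $K_X$ is not pseudo-effective.
\end{enumerate}
\end{Pn}

\begin{proof}
By Proposition~\ref{stability}(\ref{st:field}), we may replace $K$ by a finite
extension whenever needed. We thus regard $X$ as a boundedly split $K$-variety,
with function field $F$ and retraction $\varphi$. By \ref{M3}, there are a model
$\cX$ of $X$ and a $\QQ$-Cartier $\QQ$-divisor $\cD$ on $\cX$ with
$\cD|_X=-K_X$. The $\QQ$-divisor $\cD+K_\cX$ is supported on the special fibre.
After adding a large multiple of $\dv(p)$ to $\cD$, Corollary~\ref{anymodel}
shows that $\cD$ bounds $\varphi$.

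\smallskip
(\ref{can:eff}) The vanishing of $H^0(X,mK_X)$ is unaffected by field
extensions. So this is Lemma~\ref{noantieffective} for the structure map
$\cX\to\Spec V=\PP^0_V$.

\smallskip
(\ref{can:psef}) Suppose not. By Theorem~\ref{charzero}(\ref{cz:bdpp}), there
are a projective resolution $\mu\colon X'\to X$ and very ample divisors
$H_1,\dots,H_{n-1}$ on $X'$ with
\[
\delta:=\mu^*K_X\cdot H_1\cdots H_{n-1}>0.
\]
By Bertini's theorem, we can choose sections $a_i\in H^0(X',H_i)$ cutting out a
smooth geometrically connected curve $C_0$. Choose also $b_i\in H^0(X',H_i)$,
none of which vanishes identically on $C_0$. We may assume that all these data
are defined over $K$.

Put $K(t)=K(t_1,\dots,t_{n-1})$ and
\[
C=\{a_1=t_1b_1,\ \dots,\ a_{n-1}=t_{n-1}b_{n-1}\}\subset X'_{K(t)}.
\]
This complete intersection specializes to $C_0$ at $t=0$. It is therefore a
smooth geometrically connected curve on which no $b_i$ vanishes identically, and
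$\mu^*K_X$ has degree $\delta$ on it. The open subset of $C$ where all $b_i$ are
nonzero is the generic fibre of the morphism
\[
(a_1/b_1,\dots,a_{n-1}/b_{n-1})\colon
X'\setminus\{b_1\cdots b_{n-1}=0\}\longrightarrow\mathbb A^{n-1}_K.
\]
So this morphism is dominant, and the function field of $C$ is $F$. (When $n=1$,
we simply have $C=X$.)

By \ref{M1}, there is a higher model $\nu\colon\cX_1\to\cX$ on which the
functions $a_i/b_i$ define a morphism $\cX_1\to\PP^{n-1}_V$. Its generic fibre
is a normal projective curve over $K(t)$ with function field $F$, so it is $C$.
The $\QQ$-divisor $-\nu^*\cD$ has degree $\delta>0$ on $C$, and is thus
$\QQ$-linearly equivalent there to an effective $\QQ$-divisor. But $\nu^*\cD$
bounds $\varphi$ by Lemma~\ref{ascent}. This contradicts
Lemma~\ref{noantieffective}.

\smallskip
(\ref{can:not}) Suppose that $K_X$ is pseudo-effective. By (\ref{can:psef}), so
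is $-K_X$. The pseudo-effective cone of a projective variety contains no line,
so $K_X$ is numerically trivial. Theorem~\ref{charzero}(\ref{cz:abundance}) then
gives $K_X\sim_\QQ0$, contrary to (\ref{can:eff}).
\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{main}]
Statements (a) and (c) are unchanged by an extension of the algebraically closed
ground field. By Theorem~\ref{BMPthm}(\ref{BMP:complete}), we may therefore
assume for these two parts that $V$ is complete. Then $X$ is boundedly split by
Lemma~\ref{start}, and (c) follows from
Proposition~\ref{canonical}(\ref{can:psef}).

For (a), we prove by induction on $n$ that every boundedly split variety $X$ of
dimension $n$ over $\oK$ is rationally connected. The case $n=0$ is trivial, so
let $n\geq1$.

Choose $\mu\colon Y\to X$ as in Theorem~\ref{charzero}(\ref{cz:terminal}). By
Proposition~\ref{stability}(\ref{st:up}), the terminal variety $Y$ is boundedly
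split. By Proposition~\ref{canonical}(\ref{can:not}), the divisor $K_Y$ is not
pseudo-effective. Theorem~\ref{charzero}(\ref{cz:mfs}) gives a birational
contraction $Y\dashrightarrow Y'$ and a fibration $\pi\colon Y'\to Z$ with
$\dim Z<n$ and with terminal Fano general fibre.

By parts (\ref{st:contract}) and (\ref{st:base}) of
Proposition~\ref{stability}, first $Y'$ and then $Z$ are boundedly split. Hence
$Z$ is rationally connected by induction. Theorem~\ref{charzero}(\ref{cz:rc})
shows that $Y'$ is rationally connected. Since $X$ is birational to $Y'$, this
proves (a).

For (b), let $\cX'$ be an integral projective $V$-scheme birational to $\cX$
over $V$. It is flat over $V$. By (a), its geometric generic fibre is rationally
connected, and hence rationally chain connected. This property passes to the
special fibre \cite[IV.3.5]{Kol}. Indeed, by flatness any two geometric points
of the special fibre lift to sections after an extension of $V$. The generic
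points of these sections lie on a connected union of rational curves, and such a
union specializes to a connected union of rational curves.
\end{proof}

\begin{Cor}\label{cor:base}
Let $S$ be a normal integral Noetherian scheme whose function field has
characteristic zero. Assume that $S$ has a point of positive residue
characteristic. Let $\pi\colon\cX\to S$ be a projective morphism with
$\pi_*\cO_\cX=\cO_S$ and with $\cX$ globally $+$-regular. Then the geometric
generic fibre of $\pi$ is rationally connected.
\end{Cor}

\begin{proof}
Let $p$ be a positive residue characteristic of $S$. Let $V$ be the local ring
of $S$ at a generic point of the locus $p=0$. It is a discrete valuation ring of
mixed characteristic. Every finite alteration of $\cX_V$ extends to one of
$\cX$, namely the normalization of $\cX$ in the same separable field extension.
Hence $\cX_V$ is globally $+$-regular, and Theorem~\ref{main} applies.
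\end{proof}

\begin{Cor}\label{cor:graded}
Let $V$ be an arbitrary discrete valuation ring of mixed characteristic. Let
$R\neq V$ be an $\NN$-graded normal domain, finitely generated over $R_0=V$. If
$\Spec R$ is a splinter, then $\Proj(R\otimes_V\oK)$ is rationally connected.
\end{Cor}

\begin{proof}
The scheme $\cX=\Proj R$ is normal, and $H^0(\cX,\cO_\cX)=V$ because $R$ is
normal. For sufficiently large and divisible $m$, the Veronese subring $R^{(m)}$
is the section ring of an ample line bundle $\cL$ on $\cX$.

Let $f\colon\cY\to\cX$ be a finite alteration, and let $T$ be the section ring
of $f^*\cL$. It is a domain that is finite over $R^{(m)}$. Embed $T$ over
$R^{(m)}$ into an algebraic closure of the fraction field of $R$. The finite
extension $R\subset R[T]$ splits by hypothesis. Composing a splitting with the
projection $R\to R^{(m)}$ and restricting to $T$ gives a splitting of
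$R^{(m)}\subset T$. Its homogeneous component of degree zero is again a
splitting, and it induces a splitting of $\cO_\cX\to f_*\cO_\cY$. Thus $\cX$ is
globally $+$-regular, and Theorem~\ref{main} applies.
\end{proof}

It remains to prove the lemma on which Proposition~\ref{canonical} relies.

\begin{lem}\label{noantieffective}
Let $\cX$ be a model of a field $F$ of transcendence degree $n$ over $K$. Let
$\cD$ be a $\QQ$-Cartier $\QQ$-divisor on $\cX$ that bounds a retraction
$\varphi$ of $F$. Let $\cX\to\PP^r_V$ be a dominant $V$-morphism with
$0\leq r<n$, and let $C$ be its generic fibre. Then $-\cD|_C$ is not
$\QQ$-linearly equivalent to an effective $\QQ$-divisor.
\end{lem}

If the conclusion failed, we could construct a nonzero differential form
divisible by every power of $p$. The divisibility comes from the following
theorem.

\subsection*{Divisibility of coherent cohomology}

\begin{thm}[Bhatt \cite{Bha15}]\label{pdiv}
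Let $Y$ be a proper scheme over a Noetherian ring, and let $p$ be a prime
number. There is a proper surjective morphism $g\colon Z\to Y$ such that
\[
g^*H^i(Y,\cO_Y)\subset p\,H^i(Z,\cO_Z)\qquad\text{for all }i>0.
\]
\end{thm}

By iteration, $p$ may be replaced by any power $p^j$. The conclusion persists if
$Z$ is replaced by any scheme that maps to $Z$ and is proper and surjective
over $Y$.

\begin{proof}[Proof of Lemma~\ref{noantieffective}]
Let $W$ be the local ring of $\PP^r_V$ at the generic point of its special
fibre. It is a discrete valuation ring with $p$ in its maximal ideal. We write a
subscript $W$ for base change along the localization $\Spec W\to\PP^r_V$. The
scheme $\cX_W$ is projective and flat over $W$, of relative dimension
$d=n-r>0$, and its generic fibre is $C$.

Suppose that the lemma fails. Then there are $m\geq1$ and $u\in F^\times$ with
$\cD\leq\frac1m\dv(u)$ on $C$. The prime divisors of $\cX_W$ that do not meet
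$C$ are the finitely many components of $\dv(p)$. After multiplying $u$ by a
power of $p$, we therefore have
\begin{equation}\label{eq:overW}
\cD\leq\tfrac1m\dv(u)\quad\text{on }\cX_W.
\end{equation}

Choose $h\in\oF$ with $h^m=u$. Fix $L$ containing $h$ and so large that the
conclusion of Lemma~\ref{ascent} holds for every $M\supset L$. Put $\cY=\cX_L$,
and set $\theta_M=hs_M\eta$ for $M\supset L$. Since $h\in L$,
equation~\eqref{eq:compatible} gives
\begin{equation}\label{eq:theta}
\Tr_{M/L}(\theta_M)=\theta_L\neq0.
\end{equation}
Let $\cZ$ be any model of $M$ mapping to $\cY$, and let $f\colon\cZ\to\cX$ be
the composite. Both sides of \eqref{eq:overW} are $\QQ$-Cartier, so the
inequality pulls back to $\cZ_W$. With Lemma~\ref{ascent}, it gives
\[
\dv(\theta_M)=D_\varphi(\cZ)+\dv(h)\ \geq\ D_\varphi(\cZ)+f^*\cD\ \geq\ 0
\quad\text{on }\cZ_W.
\]
Thus $\theta_M$ is a section of $\omega_\cZ$ over $\cZ_W$.

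Fix a generator of $\omega_{\PP^r_V/V}$ over $W$. For all such $\cZ$, it
identifies $\omega_\cZ|_{\cZ_W}$ with the relative canonical sheaf
$\omega_{\cZ_W/W}$, compatibly with traces. Since $H^i(\cZ_W,\cO)=0$ for $i>d$,
Grothendieck duality over $W$ gives
\[
H^0(\cZ_W,\omega_{\cZ_W/W})\cong\Hom_W\big(H^d(\cZ_W,\cO),W\big).
\]
Under these isomorphisms, the trace is the transpose of pullback. We may
therefore view $\theta_M$ and $\theta_L$ as $W$-valued linear functionals. If
$g\colon\cZ_W\to\cY_W$ is the given map, then \eqref{eq:theta} reads
\begin{equation}\label{eq:transpose}
\theta_L=\theta_M\circ g^*.
\end{equation}

Now fix $j\geq1$. By Theorem~\ref{pdiv}, there is a proper surjection
$Z\to\cY_W$ under which every class in $H^d(\cY_W,\cO)$ becomes divisible by
$p^j$. Replace $Z$ by the closure of a closed point of its fibre over the
generic point of $\cY_W$. Then apply Chow's lemma and normalize. We may thus
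assume that $Z\to\cY_W$ is a projective alteration. Let $\cZ$ be the
normalization of the closure of $Z$ in a projective space over $\cY$. After
embedding its function field in $\oF$ over $L$, the scheme $\cZ$ is a model of
some $M\supset L$, and $\cZ_W=Z$.

By \eqref{eq:transpose}, the functional $\theta_L$ takes its values in $p^jW$.
This holds for every $j$, and $\bigcap_jp^jW=0$. Hence $\theta_L=0$, which
contradicts \eqref{eq:theta}.
\end{proof}

\end{document}
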